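\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\DThat}{\widehat{\DT}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Vsf}{\mathsf{V}}
\newcommand{\Nsf}{\mathsf{N}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\tsf}{\mathsf{t}}
\newcommand{\Cbar}{\overline{C}}
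\newcommand{\Ct}{\widetilde{C}}
\newcommand{\eps}{\varepsilon}

\title[Unweighted Donaldson-Thomas theory of $K3\times E$]{The unweighted Donaldson-Thomas theory of $K3\times E$ in higher genus via the McKay correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryan computed the Euler characteristics of the Hilbert schemes of curves in $K3\times E$, modulo translation, for primitive classes of genus $h=0$ and $h=1$. We give closed formulas for $h=2$ and $h=3$, and for $h\le 7$ we express the partition function through the geometry of the linear system on the $K3$ surface. The main step is a theta function formula for the contribution of any simple or torus knot singularity. We also count the curves on a $K3$ surface of genus $2$ or $3$ that cover a fixed elliptic curve. The answers contain Eisenstein series of levels $5$ and $3$. Consequently, unlike in genus $0$ and $1$, no choice of signs turns them into the coefficients of the reciprocal of the Igusa cusp form.
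\end{abstract}

\maketitle

\section{Overview}

Let $S$ be a $K3$ surface with a primitive curve class $\beta$ of square $2h-2$, let $E$ be an elliptic curve, and put $X=S\times E$. Bryan \cite{Bryan} attached two series to the Hilbert schemes of curves in $X$ modulo translation: the series $\DThat_h$ of Euler characteristics, and its Behrend function weighted version $\DT_h$. He computed both for $h=0,1$, the second one conditionally. They agree once suitable signs are attached to the different parts of the Hilbert scheme.

The weighted series is now known for all $h$. By work of Oberdieck, Pixton and Shen \cite{Ob,OPix,OS}, it is given by the Igusa cusp form, as conjectured in \cite{OP}. That proof uses deformation invariance, which fails for $\DThat_h$ (see \S\ref{sec:cusp}). To our knowledge $\DThat_h$ has not been computed for any $h\ge2$. The closest result is the elliptic transformation law of Oberdieck and Shen \cite{OS} for unweighted invariants of elliptic Calabi-Yau threefolds, which leaves $h+1$ power series undetermined.

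The last section of \cite{Bryan} names two obstacles. Curves with singularities worse than nodes are out of reach of the topological vertex, and one has to count the curves in $|\beta|$ that cover $E$. We remove the first obstacle for all simple singularities, which are the only ones that occur for $h\le7$. In the same range we prove that the second count is finite and reduce it to counts of torsion divisors, which we evaluate for $h\le3$. The resulting formulas show that the sign rule of genus $0$ and $1$ is false for $h=2$ and $h=3$.

The idea for singularities is as follows. A weighted homogeneous singularity is preserved by a cyclic subgroup of $SL_2$, and we may restrict to invariant ideals. Their Euler characteristics have an affine Weyl group symmetry, which we deduce from Atiyah's classification of bundles on $E$. The symmetry moves the problem to the minimal resolution of the quotient surface, where only nodal curves need to be counted. For points on a surface, the symmetry and the passage to the resolution are familiar from quiver varieties \cite{Kuz,Nak}. Root lattice theta functions enter the weighted theory of orbifold $K3$ surfaces in a similar way \cite{Piet}. For covers of $E$ we degenerate $E$ to a nodal curve, as is done for virtual counts in \cite{OPix}. Related cycle classes on $\overline M_2$ and $\overline M_3$ were computed by Lian \cite{Lian}.

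\section{Definitions and results}

Let $\Hilb^{h,d,n}(X)$ parameterize subschemes of class $\beta+dE$ and holomorphic Euler characteristic $n$. Following \cite{Bryan}, set
\[
\DThat_h=\sum_{d,n}e\bigl(\Hilb^{h,d,n}(X)/E\bigr)\,q^{d-1}p^n .
\]
We use the series
\begin{gather*}
\Psf=\prod_{m\ge1}(1-q^m)^{-1},\qquad \Delta=q\,\Psf^{-24},\qquad \s_j=\sum_{d\ge1}\sum_{k|d}k^jq^d,\\
\vartheta=(p^{-1/2}-p^{1/2})\prod_{m\ge1}\frac{(1-pq^m)(1-p^{-1}q^m)}{(1-q^m)^2},\\
W=\frac{p}{(1-p)^2}+\sum_{d\ge1}\sum_{k|d}k(p^k+p^{-k})q^d .
\end{gather*}
Thus $W=\wp-E_2/12$, where $E_2=1-24\s_1$. We write
\[
\partial=q\frac{d}{dq},\qquad G^{[N]}(p,q)=G(p^N,q^N),\qquad \eps_N=\s_1-N^2\s_1^{[N]} .
\]
In this notation Bryan's formulas are $\DThat_0=1/(\vartheta^2\Delta)$ and $\DThat_1=(24W+2+48\s_1)/\Delta$.

As in \cite{Bryan}, an integral curve in $X$ is \emph{horizontal} if it is contracted by the projection to $S$, \emph{vertical} if it is contracted by the projection $p_E$ to $E$, and \emph{diagonal} otherwise. Let $\Nsf_{g,h}\in\ZZ[[q]]$ be the series whose $q^d$ coefficient is the number of diagonal curves of class $\beta+dE$ and geometric genus $g$, up to translation. In Definition~\ref{def:Lambda} we attach a series $\Lambda_f(p,q)$ to each reduced plane curve germ $f$.

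\begin{theorem}\label{thm:main}
Let $2\le h\le7$ and let $(S,\beta,E)$ be very general. Then the coefficients of $\Nsf_{g,h}$ are finite, and
\begin{equation}\label{eq:main}
\DThat_h=\frac{\vartheta^{2h-2}}{\Delta}\Biggl(\int_{\Cbar\in|\beta|}\ \prod_{f\in\operatorname{Sing}\Cbar}\Lambda_f\ de\ +\ \sum_{g=1}^h\Nsf_{g,h}W^{h-g}\Biggr).
\end{equation}
Every $\Lambda_f$ that occurs is given in closed form by Theorem~\ref{thm:local}, and $\Nsf_{g,h}$ is given by Proposition~\ref{prop:torsion}. For $h=2$ and $h=3$ the result is
\begin{align*}
\DThat_2=\frac{\vartheta^2}{\Delta}\Bigl(&324W^2+(54+1296\s_1)W+3+720\s_3-648\partial\s_1-1800\s_1^{[5]}\Bigr),\\
\DThat_3=\frac{\vartheta^4}{\Delta}\Bigl(&3200W^3+(800+19200\s_1)W^2\\
&+\bigl(88+21120\s_3-19200\partial\s_1-48000\s_1^{[5]}\bigr)W\\
&+4+2016\s_5-5280\partial\s_3+(3200\partial^2-640\partial+768)\s_1\\
&+14400\s_1^{[5]}+2880(\partial-3)\bigl(\s_1^{[3]}\bigr)\Bigr).
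\end{align*}
\end{theorem}

A diagonal curve is the same as a member of $|\beta|$ together with a non-constant map from its normalization to $E$. So the next theorem answers, for $h\le 3$, the enumerative question at the end of \cite{Bryan}. The maps $\pi$ and $-\pi$ are counted separately.

\begin{theorem}\label{thm:diag}
For very general $(S,\beta,E)$,
\begin{align*}
\Nsf_{1,2}&=1296\s_1,&\Nsf_{2,2}&=720\s_3-(648\partial+72)\s_1,\\
\Nsf_{1,3}&=19200\s_1,&\Nsf_{2,3}&=21120\s_3-(19200\partial+1920)\s_1,
\end{align*}
\[
\Nsf_{3,3}=2016\s_5-5280\partial\s_3+(3200\partial^2-320\partial+384)\s_1 .
\]
\end{theorem}

\section{Preliminaries and notation}\label{sec:prelim}

The \emph{class} $[\K]\in\ZZ^2$ of a coherent sheaf on $E$ is its rank and degree. Let $\Sigma$ be a smooth quasi-projective surface and let $C\subset\Sigma\times E$ be a reduced curve with no horizontal component. For a constructible set $U\subset\Sigma$, consider the ideals $I\subset I_C$ such that $I_C/I$ is supported on finitely many fibers $\{s\}\times E$ with $s\in U$. Put
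\[
Z_U(C)=\sum_{d,n}e\bigl(\{I:[p_{E*}(I_C/I)]=(d,n)\}\bigr)\,q^dp^n .
\]
This series is multiplicative for disjoint unions in $U$, and $Z_s(C)$ depends only on the formal neighborhood of $\{s\}\times E$. If $Z_s(C)=Z$ for all $s\in U$, then $Z_U(C)=Z^{e(U)}$ by the usual argument with symmetric products \cite[\S4]{Bryan}.

\begin{proposition}\label{prop:nodal}
Suppose that near $\{s\}\times E$ the branches of $C$ map isomorphically to distinct branches of its image $\Cbar\subset\Sigma$. Then
\[
\frac{Z_s(C)}{\Psf}=\begin{cases}
1&\text{if $s\notin\Cbar$,}\\
(p^{1/2}\vartheta)^{-1}&\text{if $s$ is a smooth point of $\Cbar$,}\\
1+W&\text{if $s$ is a node and the two branches of $C$ meet,}\\
p^{-1}W&\text{if $s$ is a node and the two branches of $C$ are disjoint.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Choose formal coordinates at $s$ so that the branches of $\Cbar$ are coordinate axes. The branches of $C$ are graphs of maps $\zeta_1(x)$ and $\zeta_2(y)$ to $E$. Translating by $\zeta_1(0)-\zeta_1(x)+\zeta_2(0)-\zeta_2(y)$ makes them vertical. Torus localization as in \cite[\S\S4--5]{Bryan} then writes $Z_s(C)$ as a sum over partitions $\lambda$ of $q^{|\lambda|}$ times, respectively,
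\[
1,\qquad \frac{\Vsf_{\square\emptyset\lambda}}{\Vsf_{\emptyset\emptyset\lambda}},\qquad
p\,\frac{\Vsf_{\square\square\lambda}}{\Vsf_{\emptyset\emptyset\lambda}},\qquad
\frac{\Vsf_{\square\emptyset\lambda}\Vsf_{\emptyset\square\lambda}}{\Vsf_{\emptyset\emptyset\lambda}^2}.
\]
Here $\Vsf$ is the topological vertex, normalized as in \cite{BKY}, and the denominators come from $E$ with the attaching points removed. The second and third sums have the stated values by the main theorem of \cite{BKY}. By the Schur function formula for the vertex \cite[\S3]{BKY}, the third expression equals $1$ plus $p$ times the fourth. This gives the last case.
\end{proof}

\begin{definition}\label{def:Lambda}
Let $f$ be a reduced plane curve germ with Milnor number $\mu$, and let $C=\{f=0\}\times\{0\}$. Define $\Lambda_f$ by
\[
Z_0(C)=\Psf\,(p^{1/2}\vartheta)^{\mu-1}\Lambda_f .
\]
\end{definition}

Thus $\Lambda_f=1$ at a smooth point and $\Lambda_{A_1}=1+W$.

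Assume that all members of $|\beta|$ are integral. A subscheme of class $\beta+dE$ has exactly one non-horizontal curve component $C$. It is generically reduced along $C$, and $C$ is birational to some $\Cbar\in|\beta|$. If $C$ has degree $d_0$ over $E$, the subschemes with this component contribute $q^{d_0-1}p^{\chi(\O_C)}Z_S(C)$. The smooth locus of $\Cbar$ has Euler characteristic $2-2h+\sum(\mu-1)$, where the sum is over the singular points. Hence the contribution is
\begin{equation}\label{eq:contrib}
\frac{\vartheta^{2h-2}}{\Delta}\prod_{f\in\operatorname{Sing}\Cbar}\Lambda_f\qquad\text{or}\qquad \frac{\vartheta^{2h-2}}{\Delta}\,q^{d_0}W^{h-g}.
\end{equation}
The first expression holds if $C$ is vertical. The second holds if $C$ is smooth of genus $g$ and $\Cbar$ is nodal.

\section{Computing the contribution of a singularity}

Fix coprime positive integers $a,b$ and put $N=a+b$. Let $f=f_1\cdots f_r$ be a product of distinct factors of the form $x$, $y$, or $x^b-cy^a$ with $c\ne0$. Grade $\CC[x,y]$ by $\ZZ/N$, with $\deg x=1$ and $\deg y=-1$. Let $\epsilon_i\in\{1,N-1,b\}$ be the degree of $f_i$.

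Let $Q=\{v\in\ZZ^N:\sum v_i=0\}$ be the root lattice of $SL_N$. For $0<j<N$ denote the simple roots by $\alpha_j$ and the fundamental weights by $\varpi_j$. Put
\[
\alpha_0=-\sum_{j>0}\alpha_j,\qquad\varpi_0=0,\qquad\rho=\sum_j\varpi_j,\qquad\varpi=\sum_{i=1}^r\varpi_{\epsilon_i}.
\]
For a weight $\lambda$ with Weyl orbit $\mathfrak S_N\lambda$, define
\[
\Theta_\lambda=\frac{(\Psf^{[N]})^N}{\Psf}\sum_{\xi\in\rho+NQ}q^{(\xi^2-\rho^2)/2N}\sum_{\nu\in\mathfrak S_N\lambda}p^{-\xi\cdot\nu}.
\]
To a positive root $\kappa=\alpha_j+\dots+\alpha_{j'}$ we attach a graph. Start from the path with vertices $j,\dots,j'$ and one further vertex $*$. For each $i$ with $j\le\epsilon_i\le j'$, add an edge from $*$ to $\epsilon_i$. Let $u(\kappa)$ be the number of added edges. Let $T_\kappa(W)=\sum_AW^{|A|}$, summed over the sets $A$ of edges whose removal leaves the graph connected.

\begin{theorem}\label{thm:local}
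Suppose that every dominant weight strictly below $\varpi$ differs from $\varpi$ by a root. Then
\[
\Lambda_f=\frac{1}{\vartheta^{\mu-1}(\vartheta^{[N]})^{r}}\Bigl(\Theta_\varpi+\sum_\kappa\bigl(\vartheta^{2u(\kappa)-2}\,T_\kappa(W)\bigr)^{[N]}\,\Theta_{\varpi-\kappa}\Bigr),
\]
where $\kappa$ runs over the positive roots for which $\varpi-\kappa$ is dominant.
\end{theorem}

The hypothesis holds for all torus knot singularities and all simple singularities. The following table lists the differences $\kappa$ between $\varpi$ and the dominant weights below it. For $D_4$ the two listed roots coincide.
\[
\begin{array}{l|l|l|l|l}
\text{type}&f&N&\varpi&\kappa\\ \hline
\text{torus knots }(A_{2k},E_6,E_8,\dots)&x^b-y^a&a+b&\varpi_b&\text{none}\\
A_{2k-1}&x^2-y^{2k}&k+1&2\varpi_1&\alpha_1\\
D_{2k}&y(x^2-y^{2k-2})&k&2\varpi_1+\varpi_{N-1}&\alpha_1,\ -\alpha_0\\
D_{2k+1}&y(x^2-y^{2k-1})&2k+1&\varpi_2+\varpi_{N-1}&-\alpha_0-\alpha_1\\
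E_7&x(x^2-y^3)&5&\varpi_1+\varpi_2&\alpha_1+\alpha_2
\end{array}
\]
For a torus knot at $q=0$ the theorem gives $Z_0(C)=\binom Nb_p/(1-p^N)$, which is the series of Oblomkov and Shende \cite{ObS}. The proof occupies the next three subsections.

\subsection{Graded ideals and reflections}

Let $C_i=\{f_i=0\}\times\{0\}$ and $C=\bigcup C_i$. The group $\CC^*$, acting on $\CC^2$ with weights $(a,b)$, preserves $C$. So in computing $Z_0(C)$ we may restrict to the ideals fixed by its subgroup of order $N$. These are the graded ideals $I=\bigoplus_{j\in\ZZ/N}I_j$ of $\O_E[x,y]$. Put
\[
\gamma_j=[(I_C/I)_j]-\bigl[\bigl(\textstyle\bigoplus_i\O_{C_i}\big/\O_C\bigr)_j\bigr]\in\ZZ^2 .
\]
There are unique $v\in Q$, $\lambda\in\varpi+Q$ and $k,m\in\ZZ$ such that, for all $j$,
\begin{equation}\label{eq:coords}
\gamma_j=\bigl(k+\tfrac12v^2+v\cdot\varpi_j,\ \ m-v\cdot\lambda+(\varpi-\lambda)\cdot\varpi_j\bigr).
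\end{equation}
Let $\M(v,\lambda,k,m)$ be the space of graded ideals with these invariants. The length of $\bigoplus\O_{C_i}/\O_C$ is $\iota=\sum_{i<i'}C_i\cdot C_{i'}$, computed in $\CC^2$. Summing \eqref{eq:coords} over $j$ gives
\begin{equation}\label{eq:total}
[I_C/I]=\bigl(Nk+\tfrac N2v^2+\rho\cdot v,\ \ Nm-(\rho+Nv)\cdot\lambda+\rho\cdot\varpi+\iota\bigr).
\end{equation}

\begin{lemma}\label{lem:atiyah}
For every coherent sheaf $\K$ on $E$ and every $\gamma\in\ZZ^2$, the schemes of quotients of $\K$ of class $\gamma$ and of class $[\K]-\gamma$ have the same Euler characteristic.
\end{lemma}

\begin{proof}
Scaling summands shows that the series $\sum_\gamma e(\Quot(\K,\gamma))t^\gamma$ is multiplicative for direct sums. So we may assume that $\K$ is indecomposable. If it is torsion, it has one subsheaf of each possible length and we are done.

Otherwise $\K$ is a semistable bundle, of class $(r_0,d_0)$ say. By Atiyah's classification \cite{At}, for each $z\in E$ there is $L\in\Pic^0E$ with $t_z^*\K\otimes L\cong\K$. Such a pair $(z,L)$ induces an automorphism of $\Quot(\K,(r_1,d_1))$. This automorphism covers a translation of $\Pic^{d_1}E$ under the determinant map, and $r_0$ times the translation is $\pm(r_0d_1-r_1d_0)z$. If $r_0d_1\ne r_1d_0$, every translation arises in this way. Then all fibers of the determinant map are isomorphic, and the Euler characteristic is zero.

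Only subbundles of the same slope as $\K$ remain. Again by \cite{At}, these form a single chain whose successive quotients are isomorphic stable bundles. The symmetry follows.
\end{proof}

\begin{lemma}\label{lem:weyl}
The number $e(\M(v,\lambda,k,m))$ is independent of $v$ and is invariant under the action of $\mathfrak S_N$ on $\lambda$.
\end{lemma}

\begin{proof}
Fix $j$, and fix the pieces $I_i$ for $i\ne j$. The piece $I_j$ can then be any $\O_E$-module between
\[
I_j^-=xI_{j-1}+yI_{j+1}\quad\text{and}\quad I_j^+=\{g\in\O_E[x,y]_j: xg\in I_{j+1},\ yg\in I_{j-1}\}.
\]
We have $I_j^+\subset I_C$ because $C$ is reduced. So the choices are the subsheaves of the coherent sheaf $\K=I_j^+/I_j^-$ on $E$. Apply Lemma~\ref{lem:atiyah} to the fibers of the map that forgets $I_j$. It shows that the Euler characteristic does not change when $\gamma_j$ is replaced by $\gamma_j+c_j$, where
\[
c_j=[I_j/I_j^-]-[I_j^+/I_j],
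\]
provided that $c_j$ depends only on the numerical invariants.

Now $c_j$ is the Euler characteristic in $\ZZ^2$ of the Koszul complex $I_j\to I_{j+1}\oplus I_{j-1}\to I_j$, which is additive in $I$. Its value on $\O_E[x,y]$ is $(\delta_{j0},0)$, and its value on $\O_{C_i}$ is $(0,\delta_{j0}-\delta_{j\epsilon_i})=-(0,\varpi_{\epsilon_i}\cdot\alpha_j)$. Since $2\varpi_j-\varpi_{j-1}-\varpi_{j+1}=\alpha_j$ for all $j\in\ZZ/N$, we obtain
\[
c_j=(\delta_{j0},\varpi\cdot\alpha_j)+\gamma_{j-1}+\gamma_{j+1}-2\gamma_j=(\delta_{j0}-v\cdot\alpha_j,\ \lambda\cdot\alpha_j).
\]
By \eqref{eq:coords}, adding $c_j$ to $\gamma_j$ fixes $k$ and $m$ and acts by
\[
v\mapsto v+(\delta_{j0}-v\cdot\alpha_j)\alpha_j,\qquad\lambda\mapsto\lambda-(\lambda\cdot\alpha_j)\alpha_j .
\]
These maps generate the affine Weyl group $Q\rtimes\mathfrak S_N$. Its translations act transitively on $v$ and trivially on $\lambda$.
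\end{proof}

\subsection{Passing to the resolution}

Let $Y$ be the minimal resolution of $\operatorname{Spec}\CC[x,y]_0$, with exceptional chain $B=B_1\cup\dots\cup B_{N-1}$. The tautological line bundles $\mathcal R_j$ have $H^0(\mathcal R_j)=\CC[x,y]_j$ and $\mathcal R_j\cdot B_i=\delta_{ij}$. By the McKay correspondence \cite{KV}, the functor
\[
\Psi(\mathcal F)=\bigoplus_jRp_{E*}(\mathcal F\otimes\mathcal R_j)
\]
is an equivalence from $D^b(Y\times E)$ to the bounded derived category of coherent graded $\O_E[x,y]$-modules. It sends $\mathcal R_j^{-1}$ to the free module with a generator of degree $j$.

The zero locus $\Ct_i$ of $f_i\in H^0(\mathcal R_{\epsilon_i})$ is a smooth curve. It meets $B$ transversally, in one smooth point of $B$ lying on $B_{\epsilon_i}$. The $\Ct_i$ are disjoint. We place their union $\Ct$ in $Y\times\{0\}$, so that $\Psi(\O_{\Ct_i})=\O_{C_i}$.

Identify $Q$ with the group of cycles on $B$ by $\alpha_j\mapsto B_j$, and write $D_v$ for the divisor attached to $v$. Let $\N(\kappa,k,m)$ be the space of ideals $\I\subset\I_{\Ct}$ whose quotient is supported on $B\times E$ and has dimension at most one, curve class $\kappa+kE$, and Euler characteristic $m$.

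\begin{lemma}\label{lem:mckay}
$e(\M(v,\lambda,k,m))=e(\N(\varpi-\lambda,k,m))$.
\end{lemma}

\begin{proof}
Put $\kappa=\varpi-\lambda$ and $L=\O(-D_{2\rho})$, which is ample. By Lemma~\ref{lem:weyl} we may take $v=2t\rho$ with $t\gg0$. By Serre vanishing, $\Psi(\I\otimes L^t)$ is a graded ideal contained in $I_C$ for every $\I\in\N(\kappa,k,m)$. Its invariant $\gamma_j$ is the class of
\[
Rp_{E*}\bigl((\I_{\Ct}/\I(-D_v))\otimes\mathcal R_j\bigr).
\]
The part $\I_{\Ct}/\I_{\Ct}(-D_v)$ contributes $(\frac12v^2+v\cdot\varpi_j,\,-v\cdot\varpi)$. The part $(\I_{\Ct}/\I)(-D_v)$ contributes $(k,\,m+\kappa\cdot\varpi_j+\kappa\cdot v)$. The sum is \eqref{eq:coords}. So we have an injective morphism $\N(\kappa,k,m)\to\M(v,\lambda,k,m)$, and it remains to prove that it is surjective for large $t$.

We first record a bound. Choose $t_0$ so that $L^{t_0}$ and $L^{t_0}(-\Ct)$ are globally generated on $Y$, and so that $H^0(L^{t_0})$ surjects onto every subscheme of length $k$. Let $\I\in\N(\kappa',k,m')$ and $\mathcal G=(\I_{\Ct}/\I)\otimes L^{t_0}$. Then $\mathcal G$ is a quotient of a sum of copies of $\O$ and $p_E^*\O_E(-0)$, so $R^1p_{E*}\mathcal G=0$. Also $p_{E*}\mathcal G$ has rank $k$ and contains $\O_E(-0)^{\oplus k}$. Hence
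\begin{equation}\label{eq:bound}
m'+t_0\,L\cdot\kappa'\ge-k .
\end{equation}

The functor $p_{E*}$ has cohomological dimension one. So if $\Psi(\mathcal F)$ is a module, the Leray spectral sequence shows that $\mathcal F$ lies in degrees $-1$ and $0$, and that $p_{E*}H^{-1}(\mathcal F)=0$. Take $I\in\M(v,\lambda,k,m)$ and apply this to $I$ and to $\O_E[x,y]/I$. The long exact sequence shows that $\widetilde I=\Psi^{-1}(I)$ is a sheaf, and gives
\[
0\to F\to\widetilde I\to\mathcal J\to0,\qquad p_{E*}F=0,
\]
with $\mathcal J$ an ideal. Away from $B\times E$ we have $F=0$ and $\mathcal J=\I_{\Ct}$. In particular $\mathcal J\subset\I_{\Ct}$. The computation in the first paragraph is additive, and \eqref{eq:coords} is invertible. Therefore $\widetilde I\otimes L^{-t}$ has the numerical invariants of a member of $\N(\kappa,k,m)$.

Restrict to $Y\times\{z\}$ for general $z$, and let $c\ge0$ be the $1$-cycle of $F_z$. Then $\mathcal J_z\otimes L^{-t}=\I_Z(-D_c)$ with $Z$ finite. Since $H^0(F_z)=0$,
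\[
k=\tfrac12c^2+\operatorname{length}Z-\chi(F_z)+t\,L\cdot c\ \ge\ t\,L\cdot c .
\]
For $t>k$ this forces $c=0$, and then $F_z=0$.

So $F$ is supported on finitely many sets $B\times\{z\}$. Let $c\ge0$ now denote its curve class. Then $\mathcal J\otimes L^{-t}$ lies in $\N(\kappa+c,k,m')$, where
\[
m'=m+\chi(F)-t\,L\cdot c\le m-t\,L\cdot c .
\]
By \eqref{eq:bound}, $(t-t_0)L\cdot c\le k+m+t_0L\cdot\kappa$. For large $t$, independently of $I$, this forces $c=0$ and so $F=0$. Thus $\widetilde I\otimes L^{-t}\in\N(\kappa,k,m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Put $H_\kappa=\sum e(\N(\kappa,k,m))q^kp^m$. By \eqref{eq:total} and Lemmas~\ref{lem:weyl} and~\ref{lem:mckay},
\begin{equation}\label{eq:sum}
Z_0(C)=p^{\rho\cdot\varpi+\iota}\frac{\Psf}{(\Psf^{[N]})^N}\sum_{\varpi-\kappa\text{ dominant}}H_\kappa^{[N]}\,\Theta_{\varpi-\kappa}.
\end{equation}
Only effective $\kappa$ contribute, so by hypothesis $\kappa$ is zero or a positive root. Since $e(B)=N$, Proposition~\ref{prop:nodal} gives $H_0=Z_B(\Ct)=\Psf^N(p^{1/2}\vartheta)^{-r}$.

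Let $\kappa$ be a sum of $l$ consecutive simple roots, and write $u=u(\kappa)$. Each $B_j$ in $\kappa$ is rational and occurs once. So the non-horizontal part of a subscheme in $\N(\kappa,k,m)$ is a curve
\[
C'=\Ct\cup\bigcup_jB_j\times\{z_j\},\qquad(z_j)\in E^l .
\]
Set $z_*=0$. The nodes of the image of $C'$ in $Y$ are the $l-1+u$ edges of the graph of $\kappa$. The two branches over a node meet exactly when the two ends of the edge have the same $z$. Each such meeting lowers $\chi(\I_{\Ct}/\I_{C'})$ from $l$ by one. The smooth points of the image that lie on $B$ form a set of Euler characteristic $r+2-2u$. So Proposition~\ref{prop:nodal} gives
\[
H_\kappa=\Psf^Np^{1-u}(p^{1/2}\vartheta)^{2u-2-r}\int_{E^l}\prod_{\text{edges }ij}\bigl(W+\mathbf 1_{z_i=z_j}\bigr)\,de .
\]
Expand the product. The equations $z_i=z_j$ along a set of edges define a point if these edges connect the graph, and a positive dimensional abelian variety otherwise. So the integral is $T_\kappa(W)$, and $H_\kappa=H_0\,\vartheta^{2u-2}T_\kappa(W)$.

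Finally, let $\mu_i$ be the Milnor number of $f_i$. We have $2\rho\cdot\varpi_{\epsilon_i}=\epsilon_i(N-\epsilon_i)=N+\mu_i-1$ and $\mu-1=\sum(\mu_i-1)+2\iota$. Hence $\rho\cdot\varpi+\iota=\frac12(Nr+\mu-1)$, and \eqref{eq:sum} is the asserted formula. \qed

\subsection{The cusp and the tacnode}\label{sec:cusp}

\begin{proposition}\label{prop:cusp}
We have
\[
\Lambda_{A_2}=1+2W+\eps_5,\qquad\Lambda_{A_3}=1+3W+W^2+(3-\partial)\eps_3 .
\]
\end{proposition}

\begin{proof}
Applied to the smooth germ $x-y^{N-1}$, Theorem~\ref{thm:local} says that
\begin{equation}\label{eq:smooth}
\Theta_{\varpi_1}=\vartheta^{[N]}/\vartheta .
\end{equation}
At $p=1$ this gives $\sum_\xi q^{(\xi^2-\rho^2)/2N}=\Psf/(\Psf^{[N]})^N$. Applying $\partial\log$ to this series gives $\eps_N$.

For the cusp, $N=5$ and $\Lambda=\Theta_{\varpi_2}/(\vartheta\vartheta^{[5]})$. For $\nu$ in the orbit of $\varpi_2$, the coset $\rho-5\nu+5Q$ is a fixed cyclic permutation of $\rho+5Q$. Completing the square shows that $p\mapsto pq$ multiplies the numerator by $q^{-3}p^{-6}$, as it does the denominator. The coordinates of each $\xi$ form a complete set of residues modulo $5$, so the numerator vanishes at the primitive fifth roots of unity. Hence $\Lambda$ is an elliptic function whose only pole is a double pole at $p=1$.

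Put $p=e^t$. Since $\rho^2=10$ and $\sum_\nu(\xi\cdot\nu)^2=3\xi^2$,
\[
\Theta_{\varpi_2}=10+15(1+\eps_5)t^2+\cdots,\qquad
\vartheta\vartheta^{[5]}=5t^2\bigl(1+(\tfrac{13}{12}-2\s_1+\eps_5)t^2+\cdots\bigr).
\]
So $\Lambda=2t^{-2}+\frac56+4\s_1+\eps_5+O(t)$. Comparing with $W=t^{-2}-\frac1{12}+2\s_1+O(t^2)$ gives the first formula.

For the tacnode, $N=3$. Let $R=\vartheta^{[3]}/\vartheta$. By \eqref{eq:smooth}, $\Theta_{\varpi_2}=R(p)$ and $\Theta_{2\varpi_1}=R(p^2)$. Let a prime denote $d/dt$. Let $w$ and $w''$ be the values of $W$ and $W''$ at a primitive cube root of unity, and put $U=W-w$. Comparing divisors and leading terms gives $R=3\vartheta^2U$ and $\vartheta(p^2)^2=\vartheta^8W'^2$. So
\[
\Lambda=\frac{W'^2\,U(p^2)}{3U^2}+3U\bigl(1+2W^{[3]}\bigr).
\]
The points $U=0$ are flexes, so $W'^2=4U^3+(c_1U+c_3)^2$ with $c_1c_3=w''$. The duplication and addition formulas, together with $9W^{[3]}=\sum_{\zeta^3=1}W(\zeta p)$, give
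\[
W'^2\,U(p^2)=U^4-w''U^2-2c_3^2U,\qquad 9W^{[3]}=3w+U+\frac{w''}{U}+\frac{c_3^2}{U^2}.
\]
Substituting, we find $\Lambda=W^2+3W-3w+\frac13w''-w^2$.

We have $w=-\frac13-\eps_3$, and $w+E_2/12$ is a modular form of weight $2$ for $\Gamma_0(3)$. Hence $\partial w+w^2$ is modular of weight $4$ for this group, as is $\frac13w''$. Both begin with $\frac19-\frac13q$, so they are equal by the valence formula. This gives the second formula.
\end{proof}

As a first application, let $h=1$ and let $S$ be an elliptic $K3$ surface with $c$ cuspidal and $24-2c$ nodal fibers. Its $j$-map has degree $24-2c$. For very general $E$, \eqref{eq:contrib} gives
\[
\DThat_1=\bigl(24W+2+c\,\eps_5+(48-4c)\s_1\bigr)/\Delta .
\]
This depends on $c$, so the unweighted series is not a deformation invariant.

\section{Diagonal contributions}

From now on $2\le h\le7$ and $\Pic S=\ZZ\beta$.

\subsection{General position}

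Let $\mathfrak M$ be the smooth stack of integral curves of arithmetic genus $h$ with planar singularities.

\begin{lemma}\label{lem:general}
Fix countably many smooth irreducible stacks $\mathfrak Z$ of finite type over $\mathfrak M$. For very general $S$, each $\mathfrak Z\times_{\mathfrak M}|\beta|$ is empty or smooth of dimension $h+\dim\mathfrak Z-\dim\mathfrak M$.
\end{lemma}

\begin{proof}
For general $S$ we have $H^0(\Omega_S\otimes\beta)=0$ when $h\le9$ or $h=11$. This is Beauville's form \cite[(5.2)]{Beau} of a theorem of Mukai. We follow his deformation argument, which also applies to singular curves. The pairs $(S,\Cbar)$ form a smooth stack. Its tangent space is $\mathbb H^1(T_S\to N_{\Cbar})$, and that of $\mathfrak M$ is $\mathbb H^1(T_S|_{\Cbar}\to N_{\Cbar})$. The cokernel of the map between them injects into $H^2(T_S(-\Cbar))=H^0(\Omega_S\otimes\beta)^*=0$. So the stack of pairs is smooth over $\mathfrak M$, and its fiber product with $\mathfrak Z$ is smooth. Now apply generic smoothness over the moduli of $S$.
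\end{proof}

We use two consequences repeatedly.

\smallskip\noindent\textbf{(G1)} \emph{Every $\Cbar\in|\beta|$ has only simple singularities, with $\sum\mu\le h$, and $|\beta|$ is a versal deformation of them.} Indeed, non-simple singularities occur in codimension $8$. The curves with a given collection of simple singularities form a smooth substack of codimension $\sum\mu$, whose normal space is $\bigoplus T^1$.

\smallskip\noindent\textbf{(G2)} \emph{Mark the normalization of a curve of geometric genus $g$ at the preimages of its singular points. A condition of codimension $c$ on this pointed curve cuts out a locus of dimension at most $g-c$ in $|\beta|$. Among non-nodal curves the dimension is at most $g-c-1$.} Indeed, a singularity type has codimension at least $h-g$, with equality only for nodes \cite{DH}. The singularities are specified by local data at the marked points, so the curves of a given type fiber over the moduli of pointed curves with constant fiber dimension.

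\begin{proposition}\label{prop:finite}
For very general $(S,\beta,E)$ there are finitely many diagonal curves of class $\beta+dE$ up to translation. Each is smooth and has nodal image in $S$.
\end{proposition}

\begin{proof}
By Riemann-Hurwitz, admitting a map $\pi$ of degree $d$ to $E$ is a condition of codimension $g$ on a curve of genus $g$. There are finitely many such maps up to translation. Requiring that $\pi$ identify two given marked points raises the codimension by one. Apply (G2).
\end{proof}

Formula \eqref{eq:main} follows from Proposition~\ref{prop:finite} and \eqref{eq:contrib}. By (G1), Theorem~\ref{thm:local} covers all the factors $\Lambda_f$ in it.

\subsection{Degenerating the elliptic curve}

A \emph{$k$-marked curve} is a nodal member of $|\beta|$ with an ordered $k$-tuple of distinct nodes, and an ordering $(P_i,Q_i)$ of the two preimages of each. For positive integers $m_i$, let $\tsf_g(m_1,\dots,m_k)$ be the number of $k$-marked curves of geometric genus $g$ on whose normalization
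\begin{equation}\label{eq:torsion}
\textstyle\sum_im_i(P_i-Q_i)\sim0 .
\end{equation}
A non-trivial linear equivalence among the marked points cuts out a smooth subscheme of codimension $g$ in $M_{g,n}$. This is because the codifferential of the Abel-Jacobi section is multiplication by a nonzero logarithmic form. By Lemma~\ref{lem:general}, $\tsf_g$ is therefore finite, and each solution of \eqref{eq:torsion} is transverse.

\begin{proposition}\label{prop:torsion}
We have
\[
\Nsf_{g,h}=\sum_{k=1}^g\frac1{k!}\sum_{m_1,\dots,m_k\ge1}\tsf_{g-k}(m_1,\dots,m_k)\prod_{i=1}^k\frac{m_iq^{m_i}}{1-q^{m_i}} .
\]
\end{proposition}

\begin{proof}
Fix $S$ and $d$, and take $E=\CC^*/\tau^{\ZZ}$ with $\tau$ small. After a base change, the diagonal curves form finitely many families $(\Cbar_\tau,\pi_\tau)$ over a punctured disc. Take one of them. Let $\Cbar_0\in|\beta|$ be its limit, with geometric genus $g_0$ and smooth locus $U$. By the N\'eron mapping property, after a translation $\pi_\tau$ converges on $U$ to a regular function $\pi_0:U\to\CC^*$. Put $\eta_\tau=d\log\pi_\tau$.

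\emph{The function $\pi_0$ is not constant.} If it were, $\eta_\tau$ would have zero periods on the loops coming from $U$. Rescaling $\eta_\tau$ and passing to the limit would give a nonzero section of the dualizing sheaf $\omega$ of $\Cbar_0$ of the form $d\psi$, with $\psi$ a rational function.

Let $x$ be a singular point, and let $\Res_x$ be the sum of the residues on its branches. For $\varphi\in\widehat\O_x$ we have $\Res_x\psi\,d\varphi=-\Res_x\varphi\,d\psi=0$. The singularity is weighted homogeneous, so every K\"ahler differential at $x$ is exact modulo torsion. Hence the functional $\xi\mapsto\Res_x\psi\xi$ factors through $\omega_x/\operatorname{im}\Omega_x\cong T^1_x$. The sum of these functionals kills $H^0(\omega)$ by the residue theorem. But $H^0(\omega)=H^0(N_{\Cbar_0})$ surjects onto $\bigoplus T^1_x$ by (G1), so each functional is zero. By duality $\psi$ is regular on $\Cbar_0$, hence constant. This is a contradiction.

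\emph{The limit is a marked curve.} The divisor of $\pi_0$ imposes $g_0$ conditions on the pointed normalization, so $\Cbar_0$ is nodal by (G2). Exactly $k=g-g_0$ of its nodes are smoothed in the family. The divisor of $\pi_0$ is supported over these nodes and has the form $\sum m_i(P_i-Q_i)$. We may assume that $m_i\ge0$.

Let $V\subset|\beta|$ be the germ along which the other nodes persist. It is smooth of dimension $g$, and the smoothing parameters $t_1,\dots,t_k$ are part of a coordinate system. Normalize the persistent nodes to obtain a family of curves of arithmetic genus $g$ over $V$. Choose $A$-cycles and $B$-cycles on the normalization of $\Cbar_0$. Let $\eta$ be the section of the relative dualizing sheaf with the same periods as $d\log\pi_0$ on the $A$-cycles and on the $k$ vanishing cycles. Along our family, $\eta=\eta_\tau$.

For a suitably oriented cycle passing once through the $i$th node, $\exp\oint\eta=t_i^{m_i}u_i$ with $u_i$ a unit on $V$. If $m_i=0$, then $u_i(0)=\pi_0(P_i)/\pi_0(Q_i)$. The form $\eta$ defines a map to $\CC^*/\tau^\ZZ$ that is close to $\pi_0$ exactly when
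\begin{equation}\label{eq:periods}
\oint_{B_j}\eta=\oint_{B_j}d\log\pi_0\quad(1\le j\le g_0),\qquad t_i^{m_i}u_i=\tau^{n_i}\quad(1\le i\le k)
\end{equation}
for some integers $n_i$. If $m_i=0$, this forces $\pi_0(P_i)=\pi_0(Q_i)$, an extra condition that is excluded by (G2). So all $m_i$ and $n_i$ are positive.

\emph{The count.} Conversely, start from a marked curve satisfying \eqref{eq:torsion}, and choose any $n_i\ge1$. By transversality, the first $g_0$ equations in \eqref{eq:periods} define a smooth germ with coordinates $t_1,\dots,t_k$. So \eqref{eq:periods} has $\prod m_i$ small solutions. Each gives a cover of degree $\sum m_in_i$, by the Riemann bilinear relations. Summing over the $n_i$ and dividing by the orderings of the nodes proves the formula.
\end{proof}

\section{The case of $h=2$}

We treat together the parts of the computation that are common to $h=2$ and $h=3$. Let $r_h$ be the number of rational curves in $|\beta|$. Let $c_h$ be the number of curves with one cusp and $h-2$ nodes. The formulas of Pl\"ucker for the branch sextic, and of Salmon for the quartic surface (see \cite{CD}), give
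\[
r_2=324,\qquad c_2=72,\qquad r_3=3200,\qquad c_3=1920 .
\]
For $h=3$ there are also $320$ tacnodal curves. Clearly
\begin{equation}\label{eq:t0}
\tsf_0(m_1,\dots,m_k)=2^kh(h-1)\cdots(h-k+1)\,r_h .
\end{equation}

\begin{lemma}\label{lem:t1}
For $h=2,3$ we have $\tsf_1(m)=(m^2-1)\bigl(\frac16h(h-1)r_h+c_h\bigr)$.
\end{lemma}

\begin{proof}
Let $T$ be the smooth compactification of the curve of $1$-marked curves of genus one. The normalizations extend to an elliptic surface over $T$ with sections $P$ and $Q$. By (G1), its singular fibers are $2h(h-1)r_h$ fibers of type $I_1$. So its Hodge bundle has degree $\ell=\frac16h(h-1)r_h$. All fibers are irreducible, so $\sigma\mapsto\sigma\cdot O+\ell$ is a quadratic form on sections of the Jacobian, where $O$ is the zero section.

The section $\sigma=P-Q$ vanishes exactly where the marked node becomes a cusp. There the family is $y^2=x^2(x+b^2)$, with $b$ a coordinate on $T$ and with $P,Q$ given by $y/x=\pm b$. So these zeros are simple, and
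\[
(m\sigma)\cdot O=m^2(\ell+c_h)-\ell .
\]
By (G2), the only zeros of $m\sigma$ on the boundary of $T$ are these $c_h$ simple ones. Subtracting them gives the lemma.
\end{proof}

Ramanujan's equations give $\s_1^2=\frac1{12}(5\s_3+\s_1)-\frac12\partial\s_1$. Together with Proposition~\ref{prop:torsion}, \eqref{eq:t0} and Lemma~\ref{lem:t1}, this yields the first four formulas of Theorem~\ref{thm:diag}. For instance,
\[
\Nsf_{2,2}=1296\s_1^2+180(\s_3-\s_1),\qquad \Nsf_{2,3}=38400\s_1^2+5120(\s_3-\s_1).
\]

We turn to the integral in \eqref{eq:main}. Dropping the $\eps$ terms from $\Lambda_{A_1},\Lambda_{A_2},\Lambda_{A_3}$ leaves $1+W$, $1+2W$ and $1+3W+W^2$. The coefficients of these polynomials are the local BPS numbers of the singularities \cite{Sh}. By the formula of Kawai and Yoshioka \cite{KY}, the integral of their product is $\sum_gn_{g,h}W^{h-g}$, where
\[
\sum_{g,h}n_{g,h}(p^{1/2}-p^{-1/2})^{2g}t^h=\prod_{m\ge1}(1-t^m)^{-20}(1-pt^m)^{-2}(1-p^{-1}t^m)^{-2}.
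\]
For $h=2$ we restore the $72$ cusps, and the integral in \eqref{eq:main} is
\[
324W^2+54W+3+72\eps_5 .
\]
Adding $\Nsf_{1,2}W+\Nsf_{2,2}$ gives the formula for $\DThat_2$.

\section{The case of $h=3$}

Now $S$ is a quartic surface with hyperplane class $H$. By (G1), its Hessian curve in $|8H|$ is smooth, so it has Euler characteristic $-256$. It maps bijectively to the set of plane sections with a cusp or a tacnode. Removing the $320$ tacnodal sections leaves Euler characteristic $-576$. So the integral in \eqref{eq:main} is
\begin{equation}\label{eq:vert3}
3200W^3+800W^2+88W+4+(1920W-576)\eps_5+320(3-\partial)\eps_3 .
\end{equation}

It remains to compute $\Nsf_{3,3}$. A tacnode $y^2=x^4$ identifies the tangent lines at its two preimages, and in $\mathfrak M$ this identification varies freely. So Lemma~\ref{lem:general} has one more consequence.

\smallskip\noindent\textbf{(G3)} \emph{Let $\xi$ be a nonzero holomorphic form on the normalization of a tacnodal section. Then $\xi/dx$ takes different values at the two preimages of the tacnode.}

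\begin{lemma}\label{lem:t11}
$\tsf_1(m_1,m_2)=10240(m_1^2+m_2^2)-6400-640\,\delta_{m_1m_2}$.
\end{lemma}

\begin{proof}
We argue as in Lemma~\ref{lem:t1}, on the double cover of $T$ that parameterizes $2$-marked curves. Here $\ell=6400$, and $\sigma_i=P_i-Q_i$ has $\sigma_i\cdot O=3840$. Exchanging $P_2$ and $Q_2$ shows that $\sigma_1$ and $\sigma_2$ are orthogonal. So
\[
(m_1\sigma_1+m_2\sigma_2)\cdot O=10240(m_1^2+m_2^2)-6400 .
\]
By (G2), a zero on the boundary can occur only if $m_1=m_2$, at a tacnodal curve where $P_1=Q_2$ and $P_2=Q_1$. There are two such points over each tacnodal curve. The family there is $y^2=(x^2-b^2)^2$, with coordinate $b$ and marked nodes at $x=\pm b$. To first order, $\sigma_1+\sigma_2$ is $2b$ times the difference of the two values in (G3). So these $640$ zeros are simple, and we subtract them.
\end{proof}

For the last torsion number we use Tarasca's formula \cite[Thm.~0.1]{Tar}. For $m\ge2$, the closure $\overline{DR}$ in $\overline M_{2,2}$ of the locus $mP\sim mQ$ has class
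\[
(m^2-1)\Bigl[\tfrac{m^2}2\psi_1\psi_2+\tfrac{2-m^2}4(\psi_1^2+\psi_2^2)+(\psi_1+\psi_2)\Bigl(\tfrac{m^2-6}{10}\bigl(\delta_{1,2}+\tfrac1{12}\delta_0\bigr)-\tfrac{3m^2+2}{20}\delta_{1,1}\Bigr)\Bigr].
\]
Here $\delta_0$ is the divisor of irreducible nodal curves, and $\delta_{1,1},\delta_{1,2}$ are the two divisors of curves with two components of genus one.

\begin{lemma}\label{lem:t2}
$\tsf_2(m)=\frac{80}3(m^2-1)(7m^2-9)-320(m-1)$.
\end{lemma}

\begin{proof}
The case $m=1$ is trivial, so let $m\ge2$.

\emph{The family.} Let $\widetilde S\subset\PP(T_S)$ be the surface of asymptotic directions. It is the double cover of $S$ branched along the Hessian curve. On it $H^2=8$, and the ramification curve has class $4H$. Blowing up each tangent plane section at its point of tangency gives a family of curves of arithmetic genus $2$ over $\widetilde S$. It has sections $P$ and $Q$, given by the two asymptotic lines $\ell_1,\ell_2\subset T_S$, and they meet transversally along the ramification curve.

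The induced map to $\overline M_{2,2}$ is undefined at finitely many points. At a cuspidal fiber, we resolve it by a stacky weighted blow-up. At each of the $320$ tacnodal points, the family of plane sections is $y^2=x^2(x^2+ax+b^2)$, where $a,b$ are coordinates on $\widetilde S$. Put $s=b+a/2$ and $t=b-a/2$. In suitable coordinates the genus $2$ family is then
\[
uv=st,\qquad P=(s,t),\qquad Q=(-t,-s).
\]
Blowing up $s=t=0$ resolves the map. Over the exceptional curve, the elliptic normalization acquires a rational bridge that carries $P$ and $Q$, with ratio $-s/t$. The bridge breaks in two when this ratio is $0$ or $\infty$. Let $\mathcal E$ be the sum of these $320$ exceptional curves.

\emph{Intersection numbers.} The Gauss map is given by cubics, so the dualizing sheaf of the plane sections has class $4H$ along the point of tangency. Adjunction on the blow-up gives $P^*\omega=4H-\ell_1$ and $Q^*\omega=4H-\ell_2$. The locus $P=Q$ has class $4H-\mathcal E$, so
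\[
\psi_i=8H-\ell_i-\mathcal E .
\]
We have $\ell_1+\ell_2=-4H$ and $\ell_i^2=-2c_2(S)=-48$. It follows that $\psi_1+\psi_2=20H-2\mathcal E$ has square $1920$, and that $(\psi_1-\psi_2)^2=-320$. Hence
\[
\psi_1\psi_2=560,\qquad\psi_1^2+\psi_2^2=800 .
\]
Away from the cuspidal fibers, the Hodge bundle is $\Omega_S(4H)$, which has class $8H$, and $\delta_{1,1}=\delta_{1,2}=0$. Mumford's relation in genus $2$ gives $\delta_0=80H$ there. Divisors over the cuspidal points are orthogonal to the $\psi_i$. So $(\psi_1+\psi_2)\delta_0=12800$, and the pullback of $\overline{DR}$ has degree $\frac{80}3(m^2-1)(7m^2-9)$.

\emph{Boundary points.} Wherever $P-Q$ extends to a section of the semiabelian Jacobian, it is a nonzero $m$-torsion point along $\overline{DR}$. So $\overline{DR}$ misses the locus $P=Q$ in our family. By (G2), it also misses the singular fibers away from $\mathcal E$.

Consider a point of $\overline{DR}$ on $\mathcal E$. The nearby functions with divisor $m(P-Q)$ converge, after scaling, to a function on the elliptic component whose divisor is supported at its two nodes. By (G2) this function is constant. Let $\eta$ be the differential with residues $\pm1$ at $P$ and $Q$, and with zero periods on an $A$-cycle and around an end of the neck. The nearby functions are $\exp m\int\eta$. They exist exactly when the $B$-period of $\eta$ is zero and the exponential of its period through the neck is an $m$th root of unity.

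The latter exponential tends to $(-s/t)^{\pm1}$. So $-s/t$ is one of the $m-1$ non-trivial $m$th roots of unity. By reciprocity, the $B$-period is $2\pi i\int_Q^P\xi$. Here $\xi$ is the holomorphic form with $A$-period $1$ and with zero period around the neck. Writing $\xi=c_1du+c_2dv+\cdots$ on the neck, we get
\[
\int_Q^P\xi=(s+t)(c_1+c_2+\cdots),
\]
and $c_1+c_2\ne0$ by (G3). So the two equations meet transversally on our surface at each of these points. On $\overline M_{2,2}$, the linear term of the $B$-period involves both smoothing parameters, because $c_1c_2\neq0$. Hence the smooth locus defined by the two equations is not contained in the boundary, and it is $\overline{DR}$. The boundary therefore contributes $320(m-1)$.
\end{proof}

We now apply Proposition~\ref{prop:torsion}. The terms coming from the tacnodal curves combine by the identity
\[
\sum_m\frac{m^2q^{2m}}{(1-q^m)^2}+\sum_m\frac{m(m-1)q^m}{1-q^m}=(\partial-1)\s_1 .
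\]
With \eqref{eq:t0} and Lemmas~\ref{lem:t11} and~\ref{lem:t2}, we obtain
\[
\Nsf_{3,3}=25600\s_1^3+10240\s_1\s_3-3200\s_1^2+\tfrac{560}3\s_5-\tfrac{1280}3\s_3+240\s_1-320(\partial-1)\s_1 .
\]
Ramanujan's equations give
\begin{align*}
240\,\s_1\s_3&=21\s_5+(10-30\partial)\s_3-\s_1,\\
192\,\s_1^3&=7\s_5+(10-30\partial)\s_3+(1-12\partial+24\partial^2)\s_1 .
\end{align*}
Substituting these yields the last formula of Theorem~\ref{thm:diag}. Adding $\sum_g\Nsf_{g,3}W^{3-g}$ to \eqref{eq:vert3} completes the proof of Theorem~\ref{thm:main}. \qed

\section{Comparison with the Behrend function}

Let $\DThat_{h,0}$ be the vertical part of \eqref{eq:main}. For $g\ge1$, let $\DThat_{h,g}$ be the part coming from diagonal curves of genus $g$. Bryan's relations for $h=0,1$ can be written as
\begin{equation}\label{eq:sign}
\DT_h+\sum_g(-1)^g\DThat_{h,g}=0 .
\end{equation}
By \cite{Ob,OPix,OS}, $\DT_h$ is the coefficient of $\tilde q^{\,h-1}$ in $-1/\chi_{10}$. In particular (see \cite{OP}),
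\[
\DT_2=-\frac{\vartheta^2}\Delta\Bigl(324\wp^2+\tfrac34E_4\Bigr),\qquad
\DT_3=-\frac{\vartheta^4}\Delta\Bigl(3200\wp^3+\tfrac{64}3E_4\wp+\tfrac{10}{27}E_6\Bigr).
\]

\begin{corollary}
For $h=2$ and $h=3$, the left side of \eqref{eq:sign} equals, respectively,
\[
-1800\,\frac{\vartheta^2}\Delta\,\s_1^{[5]}\qquad\text{and}\qquad
\frac{\vartheta^4}\Delta\Bigl((14400-48000W)\s_1^{[5]}+2880(\partial-3)\bigl(\s_1^{[3]}\bigr)\Bigr).
\]
So \eqref{eq:sign} holds in degrees $d\le4$ and fails for $d=5$. No linear combination of the $\DThat_{h,g}$ with constant coefficients equals $\DT_h$.
\end{corollary}

\begin{proof}
Substitute $\wp=W+E_2/12$ and use Ramanujan's equations. For the last claim, the terms with $d=0$ force the coefficient of $\DThat_{h,0}$ to be $-1$. The term $\s_1^{[5]}W^{h-2}$ then cannot cancel, because $\s_1^{[5]}\notin\CC[E_2,E_4,E_6]$.
\end{proof}

The Igusa cusp form was not used in the proofs of Theorems~\ref{thm:main} and~\ref{thm:diag}. The cancellation of all level one terms in the corollary is therefore an independent check on them.

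\section{Prospects for $h>3$}

We have not obtained a closed formula for all $h$. For $4\le h\le7$, formula \eqref{eq:main} has two inputs that we have not evaluated: the Euler characteristics of the finitely many equisingular strata of $|\beta|$, and the numbers $\tsf_g$. Neither involves $E$ or the Hilbert scheme.

Lemma~\ref{lem:general} and Proposition~\ref{prop:finite}, and hence \eqref{eq:main} itself, hold with the same proofs for $h=8,9,11$. In these cases non-simple singularities can appear. For an ordinary quadruple point, \eqref{eq:sum} is still valid, but it involves a double exceptional curve, which can be covered by a diagonal curve.

For $h=10$ and $h\ge12$ the group $H^0(\Omega_S\otimes\beta)$ is nonzero. There we do not know how to prove even that the diagonal curves are finite in number up to translation.

\end{document}
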